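\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FP}{\text{\bfseries\sffamily\upshape FP}}
\newcommand{\FPSPACE}{\text{\bfseries\sffamily\upshape FPSPACE}}
\newcommand{\PSPACE}{\text{\sffamily\upshape PSPACE}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Rset}{\mathbb R}
\newcommand{\redm}{\leq_{\mathrm{mF}}^2}
\newcommand{\LipIVP}{\mathit{LipIVP}}
\newcommand{\deltabox}{\delta_{\square}}
\newcommand{\deltalip}{\delta_{\square\mathrm L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\title[Polynomial-Space Completeness of Lipschitz Equations]{A Short Proof that Solving Lipschitz Differential Equations is Polynomial-Space Complete}
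\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamura and Cook showed that the operator taking a Lipschitz continuous differential equation to its solution is complete for second-order polynomial space under many-one reductions. Their proof passes through quantified Boolean formulas, a restricted class of difference equations, a continuous simulation of these equations, and a further construction that gathers many output bits into one real number. We give a short self-contained proof that needs none of these stages. The right-hand side of the equation is defined directly from the transition function of a machine, by a recursion with five steps modelled on Savitch's theorem, and is verified by one induction. A single value of the solution is then the entire halting configuration of the machine, scaled by a known power of two.
\end{abstract}

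\maketitle

\section{Introduction}

Consider the initial value problem
\begin{equation}
\label{eq:ivp}
 h(0)=0,\qquad h'(t)=g\bigl(t,h(t)\bigr)\quad(0\le t\le1),
\end{equation}
where $g$ is Lipschitz continuous in its second argument. When $g$ is polynomial-time computable, Ko~\cite{Ko} showed that $h$ is polynomial-space computable, and Kawamura~\cite{K} showed that it can be $\PSPACE$-hard. Kawamura and Cook~\cite{KC} developed a complexity theory in which $g$ is part of the input. Their main application is that the operator $g\mapsto h$ is itself polynomial-space complete. The purpose of this paper is to give a simpler proof of that theorem.

The difficulty lies in the lower bound. Trajectories of \eqref{eq:ivp} cannot merge or cross, so $h$ cannot just follow the successive configurations of a machine. The known proofs (Section~\ref{sec:background}) get around this by first translating the computation into discrete systems with limited feedback.

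We work instead with the transition function $f$ of the machine, and with the identity
\begin{equation}
\label{eq:savitch}
 [f^{2^{k+1}}(a)=b]=\sum_c\,[f^{2^k}(a)=c]\cdot[f^{2^k}(c)=b]
\end{equation}
behind Savitch's theorem~\cite{S}. A number is represented by an equation that translates all points near $0$ by a proportional amount. Sums are obtained by running equations one after another. To multiply two bits, we perform both translations, add a much smaller one if the point has passed a threshold, and undo the first two (Section~\ref{sec:fields}). The scale shrinks by the same factor at each level, so polynomially many levels cost polynomially many bits of precision. The small translation may carry any weight in $[-1,1]$. Negative weights do the undoing, and fractional weights deliver the whole output at once (Section~\ref{sec:application}).

The only outside result used is the Picard--Lindel\"of theorem: if $g\colon[0,1]\times\Rset\to\Rset$ is continuous, and Lipschitz continuous in its second argument uniformly in the first, then $h'(t)=g(t,h(t))$ has exactly one solution on $[0,1]$ for each initial value.

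\subsection*{Notation and terminology}

The bracket $[E]$ is $1$ if the statement $E$ holds and $0$ otherwise, and $f^j$ is the $j$th iterate of $f$. Strings are binary, and $\operatorname{val}(v)$ is the integer with binary notation $v$. Tuples are coded so that the length of the code is a non-decreasing function of the lengths of the components. A \emph{dyadic} number is written as a signed binary fraction whose denominator is a power of two; leading zeros are allowed in the numerator. For a multi-function $F$, we write $F[x]$ for the set of allowed outputs on $x$, and $\dom F$ for the set of $x$ with $F[x]\ne\emptyset$.

\section{Complexity of operators}
\label{sec:background}

We recall the definitions from \cite{KC} that are needed to state the theorem, and then describe the earlier proofs.

\subsection{Classes and reductions}

A string function $\varphi$ is \emph{regular} if $|u|\le|v|$ implies $|\varphi(u)|\le|\varphi(v)|$. The set of regular functions is $\Reg$, and the \emph{size} of $\varphi\in\Reg$ is the function $|\varphi|(n)=|\varphi(0^n)|$. The pair $\langle\varphi,\psi\rangle$ maps $0u$ to $\varphi(u)10^{|\psi(u)|}$ and $1u$ to $\psi(u)10^{|\varphi(u)|}$. A \emph{second-order polynomial} $P(|\varphi|)(n)$ is an expression formed from $n$ and positive integers by sums, products and applications of $|\varphi|$ (cf.~\cite{KapC}).

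A deterministic oracle machine $M$ computes a multi-function $F$ on $\Reg$ if $M^\varphi\in F[\varphi]$ for all $\varphi\in\dom F$. We have $F\in\FP$ (resp.\ $\FPSPACE$) if some such machine uses time (resp.\ space) at most $P(|\varphi|)(|u|)$ on each oracle $\varphi\in\Reg$ and input $u$, for a second-order polynomial $P$. Space is counted on all tapes, including the query and output tapes.

A machine can evaluate $P(|\varphi|)(n)$ in polynomial time by querying strings of zeros. It can therefore make its dyadic outputs regular by padding them with leading zeros up to such a bound. We do this without further mention.

\begin{definition}
\label{def:reduction}
For multi-functions $F$ and $B$ on $\Reg$, we write $F\redm B$ if there are $\mathsf r,\mathsf s,\mathsf t\in\FP$ such that, for each $\varphi\in\dom F$, we have $\mathsf s(\varphi)\in\dom B$, and for each $\theta\in B[\mathsf s(\varphi)]$ the function
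\[
 v\longmapsto \mathsf r(\varphi)\bigl(v,\theta(\mathsf t(\varphi)(v))\bigr)
\]
lies in $F[\varphi]$.\footnote{The regularity of $\mathsf r(\varphi)$ has to be understood up to padding of its output, since padding $\theta$ lengthens the argument of $\mathsf r(\varphi)$ at will without changing the required value. This convention is implicit in the proof in \cite{KC}, where, as here, $\mathsf r(\varphi)$ just extracts the output from the answer of $\theta$.}
We call $B$ \emph{$\FPSPACE$-$\redm$-complete} if $B\in\FPSPACE$ and $F\redm B$ for all $F\in\FPSPACE$.
\end{definition}

Thus one instance $\mathsf s(\varphi)$ must serve all strings $v$, and the whole output on $v$ must be recovered from one query.

\subsection{Representations}

Let $g$ be a continuous real function on $[0,1]$ or on $[0,1]\times[-1,1]$. A non-decreasing $\mu\colon\Nset\to\Nset$ is a \emph{modulus of continuity} of $g$ if the values of $g$ at any two points at distance at most $2^{-\mu(n)}$ differ by at most $2^{-n}$. (In the plane, any of the $1$-, $2$- and $\infty$-norms may be used below.) A \emph{$\deltabox$-name} of $g$ is a pair $\langle\overline\mu,\psi\rangle$, where $\overline\mu(u)=0^{\mu(|u|)}$ for such a modulus $\mu$, and $\psi(0^n,x)$ is a dyadic number at distance less than $2^{-n}$ from $g(x)$ for each dyadic point $x$ of the domain. A \emph{$\deltalip$-name} of a function $g$ on the rectangle is a $\deltabox$-name paired with the constant function $0^L$, where $L\in\Nset$ satisfies
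\[
 |g(t,y)-g(t,y')|\le L\,|y-y'|\qquad\text{for all }t,y,y'.
\]
If \eqref{eq:ivp} has a solution $h$ with values in $[-1,1]$ for such a $g$, then $h$ is unique and is denoted by $\LipIVP(g)$. The \emph{$(\deltalip,\deltabox)$-complexity} of $\LipIVP$ is that of the multi-function taking each $\deltalip$-name of each $g\in\dom\LipIVP$ to the $\deltabox$-names of $\LipIVP(g)$.

\subsection{Earlier proofs}

Kawamura~\cite{K} evaluates quantified Boolean formulas by a difference equation with polynomially many rows, each of which influences only the next. He brings this equation into a normal form, stores its rows in the digits of a real number, and interpolates a right-hand side that reads these digits modulo~$4$. The result is a building block that outputs one bit. Kawamura and Cook relativize the completeness of quantified Boolean formulas and this construction \cite[Lemmas 3.8 and 4.12]{KC}. To obtain many bits from one query, they then combine periodic copies of the blocks at different scales. Kawamura, Ota, R\"osnick and Ziegler~\cite{KORZ} treat smooth right-hand sides, again through difference equations. We know of no proof by another route. The recent completeness results of Blanc~\cite{Bl} concern a different problem, reachability in robust systems without a bound on time.

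Several ideas below come from \cite{K}: large displacements control much smaller ones, a threshold is applied to the sum of two bits, intermediate results are cancelled, and each input gets a time interval with the answer at its midpoint. Erasing intermediate results by undoing them goes back to Bennett~\cite{Be}. The shape of our recursion, with its signed calls, is familiar from the programs of Barrington~\cite{Ba} and of Ben-Or and Cleve~\cite{BC}. Bartholdi, Figelius, Lohrey and Wei\ss~\cite{BFLW} use related ideas to prove $\PSPACE$-hardness for compressed products of piecewise linear homeomorphisms. What is new here is the weighted recursion \eqref{eq:five} on the equations themselves, which replaces all the intermediate stages.

\section{Using equations as programs}
\label{sec:fields}

\subsection{Concatenation}

A \emph{field} is a Lipschitz continuous function $p\colon[0,1]\times\Rset\to\Rset$ that vanishes for $t=0$ and for $t=1$. Let $\|p\|$ be the least constant with
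\[
 |p(t,y)-p(t',y')|\le\|p\|\,\bigl(|t-t'|+|y-y'|\bigr).
\]
We say that $p$ \emph{takes $y_0$ to $y_1$} if the solution of $h'(t)=p(t,h(t))$ with $h(0)=y_0$ has $h(1)=y_1$. The \emph{concatenation} of fields $p_0,\dots,p_{N-1}$ is
\begin{equation}
\label{eq:concat}
 p(t,y)=N\,p_j(Nt-j,\,y)\qquad\text{for } j/N\le t\le(j+1)/N.
\end{equation}
The pieces vanish where they meet, so $p$ is a field, and
\begin{equation}
\label{eq:norm}
 \|p\|\le N^2\max_j\|p_j\|.
\end{equation}
Concatenation runs the fields in order: if each $p_j$ takes $y_j$ to $y_{j+1}$ along the solution $h_j$, then the functions $h_j(Nt-j)$ join to form a solution for $p$, whose value at time $j/N$ is $y_j$.

\subsection{Iterating a map}
\label{subsec:iterate}

Fix a map $f\colon\{0,1\}^m\to\{0,1\}^m$ and a number $0<\eps\le1/20$, and put $\eps_k=\eps^{k+1}$. We use a tent and a ramp:
\[
 \beta(t)=4\min\{t,1-t\},\qquad
 \sigma(z)=\min\bigl\{1,\max\{0,\,2z-\tfrac52\}\bigr\}.
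\]
Note that $\int_0^1\beta=1$, that $\sigma(z)=0$ for $z\le5/4$, and that $\sigma(z)=1$ for $z\ge7/4$. For $a,b\in\{0,1\}^m$ and a \emph{weight} $w\in[-1,1]$, define the fields
\begin{align*}
 G_0(a,b,w)\colon\ (t,y)&\longmapsto w\,\eps_0\,\beta(t)\,[f(a)=b],\\
 T_k(w)\colon\ (t,y)&\longmapsto w\,\eps_{k+1}\,\beta(t)\,\sigma(y/\eps_k).
\end{align*}
Let $G_{k+1}(a,b,w)$ be the concatenation of the $5\cdot2^m$ fields obtained by listing, for each $c\in\{0,1\}^m$ in lexicographic order, the five fields
\begin{equation}
\label{eq:five}
 G_k(a,c,1),\quad G_k(c,b,1),\quad T_k(w),\quad G_k(c,b,-1),\quad G_k(a,c,-1).
\end{equation}

Since $\beta$ is $4$-Lipschitz and bounded by $2$, and $\sigma$ is $2$-Lipschitz and bounded by $1$, we have $\|G_0(a,b,w)\|\le4\eps$ and $\|T_k(w)\|\le4\eps$. Hence, by \eqref{eq:norm},
\begin{equation}
\label{eq:Gnorm}
 \|G_k(a,b,w)\|\le4\eps\,(5\cdot2^m)^{2k}.
\end{equation}

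\begin{lemma}
\label{lem:main}
If $|y|\le3\eps_k$, then $G_k(a,b,w)$ takes $y$ to $y+w\,\eps_k\,[f^{2^k}(a)=b]$.
\end{lemma}

\begin{proof}
For $k=0$ this follows from $\int_0^1\beta=1$. Assume it for $k$. Fix $c$, put $e=[f^{2^k}(a)=c]$ and $e'=[f^{2^k}(c)=b]$, and run the five fields \eqref{eq:five} from a point $x$ with $|x|\le4\eps_{k+1}$.

By the induction hypothesis, the first two take $x$ to $x+e\eps_k$ and then to $x+(e+e')\eps_k$. From there, consider the curve
\[
 h(t)=x+(e+e')\,\eps_k+ee'\,w\,\eps_{k+1}\int_0^t\beta .
\]
It stays within $5\eps_{k+1}\le\eps_k/4$ of $(e+e')\eps_k$. So $\sigma(h(t)/\eps_k)$ is constantly $1$ if $e+e'=2$ and constantly $0$ otherwise; that is, it equals $ee'$. Thus $h$ is the solution for $T_k(w)$. The last two fields start at points of absolute value at most $9\eps_k/4$, so the induction hypothesis applies to them, and they subtract $e'\eps_k$ and $e\eps_k$. Altogether, the five fields take $x$ to $x+ee'\,w\,\eps_{k+1}$.

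Now start at $y$ with $|y|\le3\eps_{k+1}$ and go through all $c$. Only $c=f^{2^k}(a)$ has $e=1$, and for this $c$ we have $e'=[f^{2^{k+1}}(a)=b]$. Therefore each group of five starts at $y$ or at $y+w\eps_{k+1}$, both of which are admissible values of $x$, and the total displacement is $w\,\eps_{k+1}\,[f^{2^{k+1}}(a)=b]$.
\end{proof}

\section{Application to the solution operator}
\label{sec:application}

\begin{theorem}[{\cite[Theorem~4.10]{KC}}]
\label{thm:main}
$\LipIVP$ is $(\deltalip,\deltabox)$-$\FPSPACE$-$\redm$-complete.
\end{theorem}

The upper bound is Euler's method, as in \cite{Ko,KC}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:main}, computability]
We are given a $\deltalip$-name of $g$, with modulus $\mu$ and Lipschitz constant $L$. Let $h=\LipIVP(g)$. Since $|g|\le|g(0,0)|+2^{\mu(0)}+L$, we can compute a polynomially bounded $K\in\Nset$ with $|g|\le2^K$. Then $n\mapsto n+K$ is a modulus of continuity of $h$.

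To approximate $h(x)$ within $2^{-n}$ at a dyadic $x\in[0,1]$, put $q=n+2L+3$ and $\tau=2^{-(\mu(q)+q+K+L)}$. Let $y_0=0$. Given $y_j$, query the name and round the answer to get a multiple $z_j$ of $2^{-q}$ with $|z_j-g(j\tau,y_j)|\le2^{-q}$. Let $y_{j+1}$ be the point of $[-1,1]$ nearest to $y_j+\tau z_j$. Output $y_J$, where $J=\lfloor x/\tau\rfloor$. Only the current $j$ and $y_j$ are kept, and $y_j$ is a multiple of $\tau2^{-q}$ in $[-1,1]$, so this takes polynomial space.

Let $d_j=|y_j-h(j\tau)|$. For $j\tau\le t\le(j+1)\tau$, passing through $g(j\tau,y_j)$ and $g(t,y_j)$ gives
\[
 |z_j-g(t,h(t))|\le2^{-q}+2^{-q}+L(d_j+2^K\tau)\le Ld_j+3\cdot2^{-q}.
\]
Moving a point into $[-1,1]$ does not increase its distance from a value of $h$. Hence $d_{j+1}\le(1+L\tau)d_j+3\tau2^{-q}$, and so $d_J\le3\cdot2^{-q}\mathrm e^L$. Finally,
\[
 |y_J-h(x)|\le d_J+2^K\tau\le4^{L+1}2^{-q}<2^{-n}.\qedhere
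\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, hardness]
Let $F\in\FPSPACE$ be computed by a machine $M$ with space bound $P$, and let $\varphi\in\Reg$.

\smallskip\noindent\emph{The transition function.}
On inputs of length $n$, the machine $M^\varphi$ uses at most $S=P(|\varphi|)(n)$ cells, and its oracle answers have length at most $|\varphi|(S)$. Its configurations, including the contents of all tapes, can thus be written as strings of length
\[
 m=C\cdot\bigl(n+1+S+|\varphi|(S)\bigr)
\]
for a constant integer $C\ge1$. This $m$ is a second-order polynomial in $|\varphi|$ and $n$, and $m>n$. Let $f\colon\{0,1\}^m\to\{0,1\}^m$ perform one step of $M^\varphi$, leaving a string unchanged if it is halting, is malformed, or has a successor that does not fit. Evaluating $f$ takes polynomial time and at most one query to $\varphi$ beyond those needed to find $m$.

For $v\in\{0,1\}^n$, let $a_v$ be the initial configuration on $v$, and let $z_v=f^{2^m}(a_v)$. A halting computation repeats no configuration. So if $\varphi\in\dom F$, then $z_v$ is the halting configuration and contains the output $M^\varphi(v)$.

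\smallskip\noindent\emph{The equation.}
For each $n$, apply Section~\ref{subsec:iterate} to this $f$ with $\eps=2^{-16m^2}$. Let $B_n$ be the concatenation of the $2^{n+m+1}$ fields
\begin{equation}
\label{eq:block}
 G_m\bigl(a_v,\ b,\ \pm2^{-m}\operatorname{val}(b)\bigr),\qquad v\in\{0,1\}^n,\quad b\in\{0,1\}^m,
\end{equation}
listed lexicographically by $v$, then by the sign ($+$ first), then by $b$. Define $g(1,y)=0$ and
\[
 g(t,y)=2^{n+1}B_n\bigl(2^{n+1}(t-1+2^{-n}),\,y\bigr)
 \qquad\text{for }1-2^{-n}\le t\le1-2^{-n-1}.
\]
By \eqref{eq:norm}, \eqref{eq:Gnorm} and $n+1\le m$, the Lipschitz constant of $g$ on this strip is at most
\[
 4^{n+1}\cdot4^{n+m+1}\cdot4\eps\,(5\cdot2^m)^{2m}\le2^{2m^2+12m+2}\,\eps\le1.
\]
As $g$ vanishes on the edges of all the strips, it is $1$-Lipschitz for $t<1$ and satisfies $|g(t,y)|\le1-t$. Thus $g$ is a field with $\|g\|\le1$ and $|g|\le1$. In particular, the solution $h$ of \eqref{eq:ivp} stays in $[-1,1]$.

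Run the fields \eqref{eq:block} belonging to one string $v$, starting from $0$. By Lemma~\ref{lem:main}, only those with $b=z_v$ have a net effect. The one with sign $+$ takes $0$ to $\eps_m2^{-m}\operatorname{val}(z_v)$, and the one with sign $-$ takes this point back to $0$. Both points lie in $[0,\eps_m]$, so the lemma applies throughout. By induction, $h$ is $0$ at both ends of the time interval of every $v$, and at its midpoint
\[
 c_v=1-2^{-n}+\bigl(2\operatorname{val}(v)+1\bigr)\,2^{-2n-2}
\]
we have
\begin{equation}
\label{eq:answer}
 h(c_v)=2^{-q}\operatorname{val}(z_v),\qquad\text{where }q=16m^2(m+1)+m.
\end{equation}

\smallskip\noindent\emph{The reduction.}
With oracle $\varphi$, we can compute $g(t,y)$ exactly at a dyadic point in polynomial time. If $t<1$, find the $n$ with $1-2^{-n}\le t<1-2^{-n-1}$; it is at most the length of the notation of $t$. Rescale to $B_n$ and unfold \eqref{eq:concat} repeatedly. At each stage, $j=\lfloor Nt\rfloor$ selects one field from the list \eqref{eq:block} or \eqref{eq:five}, the time becomes $Nt-j$, and a factor $N$ is recorded. After at most $m+1$ stages we reach a field $T_k$ or $G_0$, which we evaluate from its formula, using $f$ at most once. All numbers involved are dyadic and have polynomially many bits.

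Let $\mathsf s(\varphi)$ be the $\deltalip$-name of the restriction of $g$ to $[0,1]\times[-1,1]$ given by these values, the modulus $\mu(k)=k+1$ and $L=1$. Let $\mathsf t(\varphi)(v)$ be the query that asks a $\deltabox$-name of $h$ for $h(c_v)$ with error less than $2^{-q-1}$. We write $c_v$ with $2n+2$ digits in the numerator, so that $\mathsf t(\varphi)$ is regular. Let $\mathsf r(\varphi)$ multiply the answer by $2^q$ and round it to the nearest integer, which is $\operatorname{val}(z_v)$ by \eqref{eq:answer}, and then read off the output from $z_v$. We have $\mathsf r,\mathsf s,\mathsf t\in\FP$, and for $\varphi\in\dom F$ the function in Definition~\ref{def:reduction} is $M^\varphi\in F[\varphi]$, whichever name of $h$ is supplied.
\end{proof}

If $M$ decides a $\PSPACE$-complete language without an oracle, the same $g$ is polynomial-time computable and $h$ is $\PSPACE$-hard by \eqref{eq:answer}. So the argument also gives the main theorem of \cite{K}.

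\section{Summary and future work}

\begin{itemize}
\item
The hardness of $\LipIVP$ follows from the recursion \eqref{eq:five}, applied directly to the transition function of an oracle machine. The oracle enters only in the field $G_0$ and in the length of configurations, so the uniform and non-uniform theorems have the same proof.
\item
The weights serve both to erase intermediate results and to output a whole configuration. Many-one completeness for functions therefore needs no separate construction.
\item
For right-hand sides of class $\mathrm C^2$, the best lower bound we know of is hardness for the counting hierarchy~\cite{KORZ}. Our recursion meets the obstacle already visible there: a smoothed threshold $T_k$ has second derivative of order $\eps_{k+1}/\eps_k^2$, and keeping this bounded doubles the number of bits of precision at each level. It would be interesting to find a way of multiplying that avoids this loss.
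\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{Ba}
D.~A. Barrington.
Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$.
\emph{J. Comput. System Sci.} 38:150--164, 1989.

\bibitem{BFLW}
L.~Bartholdi, M.~Figelius, M.~Lohrey and A.~Wei\ss.
Groups with ALOGTIME-hard word problems and PSPACE-complete compressed word problems.
arXiv:1909.13781, 2019.

\bibitem{Be}
C.~H. Bennett.
Logical reversibility of computation.
\emph{IBM J. Res. Develop.} 17:525--532, 1973.

\bibitem{BC}
M.~Ben-Or and R.~Cleve.
Computing algebraic formulas using a constant number of registers.
\emph{SIAM J. Comput.} 21:54--58, 1992.

\bibitem{Bl}
M.~Blanc.
PSPACE-completeness of the reachability relation of robust dynamical systems.
arXiv:2610.26206, 2026.

\bibitem{KapC}
B.~M. Kapron and S.~A. Cook.
A new characterization of type-2 feasibility.
\emph{SIAM J. Comput.} 25:117--132, 1996.

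\bibitem{K}
A.~Kawamura.
Lipschitz continuous ordinary differential equations are polynomial-space complete.
\emph{Comput. Complexity} 19:305--332, 2010. arXiv:1004.4622.

\bibitem{KC}
A.~Kawamura and S.~Cook.
Complexity theory for operators in analysis.
\emph{ACM Trans. Comput. Theory} 4(2), Article~5, 2012. Statement numbers refer to arXiv:1305.0453.

\bibitem{KORZ}
A.~Kawamura, H.~Ota, C.~R\"osnick and M.~Ziegler.
Computational complexity of smooth differential equations.
\emph{Log. Methods Comput. Sci.} 10(1:6), 2014. arXiv:1311.5414.

\bibitem{Ko}
K.-I. Ko.
On the computational complexity of ordinary differential equations.
\emph{Inform. and Control} 58:157--194, 1983.

\bibitem{S}
W.~J. Savitch.
Relationships between nondeterministic and deterministic tape complexities.
\emph{J. Comput. System Sci.} 4:177--192, 1970.

\end{thebibliography}

\end{document}
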